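\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{{\rm i}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{On the exact asymptotics of the covariance of the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Basu, Busani and Ferrari proved that the covariance of the Airy$_1$ process at distance $u$ is $e^{-(4/3+o(1))u^3}$. We show that
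\[
\Cov(\A_1(0),\A_1(u))\sim 2^{-67/12}e^{9/2+\zeta'(-1)}\,(2u)^{-81/16}\,e^{-\frac43u^3+\frac43(2u)^{3/2}-4(2u)^{3/4}},
\]
and that the ratio of the two sides has a complete expansion in powers of $u^{-3/4}$. The proof expresses the covariance, up to an error $e^{-\frac83u^3+\Or(u^2)}$, through the eigenfunctions of a Schr\"odinger operator built from the GOE Tracy-Widom distribution. Combined with an identity of Gu, Quastel and Xian, this also gives the exact asymptotics of the coalescence probability of two distant point-to-line geodesics in the directed landscape.
\end{abstract}

\section{Introduction and the main result}
In the one-dimensional Kardar-Parisi-Zhang (KPZ) universality class~\cite{KPZ86}, a growing interface at time $t$ has fluctuations of size $t^{1/3}$, correlated over distances $t^{2/3}$. The process seen on these scales remembers the initial geometry. A curved limit shape leads to the Airy$_2$ process $\A_2$~\cite{PS02} and a flat one to the Airy$_1$ process $\A_1$~\cite{Sas05,BFPS07}. Both are stationary.

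The covariance of $\A_2$ is well understood at large distances. Widom~\cite{Wid04} showed that it is asymptotic to a multiple of $u^{-2}$, and Shinault and Tracy~\cite{ST11} computed further terms. For $\A_1$, numerical work~\cite{BFP08} indicated a super-exponential decay. This was confirmed by Basu, Busani and Ferrari~\cite[Theorem~1.1]{BBF23}, who proved that for $u>1$
\begin{equation}\label{eqBBF}
e^{-cu\ln u}e^{-\frac43u^3}\leq\Cov(\A_1(0),\A_1(u))\leq e^{c'u^2}e^{-\frac43u^3}.
\end{equation}
As far as we know these are still the best bounds, and they are the ones used in the recent works~\cite{CP26,GQX26}. They leave a factor $e^{\Or(u^2)}$ undetermined. Our main result determines it to all orders. With $\zeta$ the Riemann zeta function, set
\begin{equation}\label{eqA}
A(u)=2^{-67/12}e^{9/2+\zeta'(-1)}\,(2u)^{-81/16}\exp\Big(-\tfrac43u^3+\tfrac43(2u)^{3/2}-4(2u)^{3/4}\Big).
\end{equation}

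\begin{thm}\label{ThmMain}
There are rational numbers $c_1=10,c_2,c_3,\ldots$ such that for every $n\geq0$, as $u\to\infty$,
\begin{equation}
\Cov(\A_1(0),\A_1(u))=A(u)\Big(1+\sum_{j=1}^nc_j(2u)^{-3j/4}+\Or(u^{-3(n+1)/4})\Big).
\end{equation}
\end{thm}

Thus the first correction to the cubic exponent is of order $u^{3/2}$, and neither side of \eqref{eqBBF} is sharp. The origin of this term is as follows. The covariance is the integral over $(s_1,s_2)\in\R^2$ of
\begin{equation}\label{eqD}
D(u;s_1,s_2)=\Pb(\A_1(0)\leq s_1,\A_1(u)\leq s_2)-\Pb(\A_1(0)\leq s_1)\Pb(\A_1(u)\leq s_2).
\end{equation}
At fixed levels, $D$ is of order $u^{-4}e^{-\frac43u^3-2u(s_1+s_2)}$; see Proposition~\ref{PropFixed}. Lowering the levels increases it until the lower tail $e^{-|s|^3/3}$ of $\A_1(0)$ takes over. The integral is therefore carried by $s_1,s_2\approx-\sqrt{2u}$.

Our second result concerns the directed landscape~\cite{DOV22}. Let $p(x)$ be the probability that the geodesics from $(0,0)$ and $(x,0)$ to the line $\R\times\{1\}$ meet. It is non-increasing in $x\geq 0$ by the ordering of geodesics. In a recent preprint, Gu, Quastel and Xian~\cite[Theorem~2.1]{GQX26} prove an identity which in our normalization reads
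\begin{equation}\label{eqGQX}
\Cov(\A_1(0),\A_1(u))-\Cov(\A_1(0),\A_1(v))=\int_u^vp(2^{2/3}t)\,dt,\qquad 0\leq u<v.
\end{equation}
From it and \eqref{eqBBF} they deduce $\ln p(x)\sim-x^3/3$. The corresponding upper bound in last passage percolation is in~\cite[Section~2.3]{BBF23}. We use \eqref{eqGQX} only in the following corollary.

\begin{cor}\label{CorCoal}
As $x\to\infty$,
\begin{equation}
p(x)=\frac{2^{-317/48}e^{9/2+\zeta'(-1)}}{x^{49/16}}\,e^{-\frac13x^3+\frac{4\sqrt2}{3}x^{3/2}-2^{9/4}x^{3/4}}\Big(1+\frac{10}{2^{1/4}x^{3/4}}+\Or(x^{-3/2})\Big),
\end{equation}
and the last factor has a complete expansion in powers of $x^{-3/4}$.
\end{cor}

The proof of Theorem~\ref{ThmMain} is analytic and does not use \eqref{eqBBF}. It has two parts.

In Section~\ref{SectFormula} we obtain an integral formula for the covariance; see Theorem~\ref{ThmFormula}. We start, as in the lower bound of~\cite{BBF23}, from Hoeffding's identity and Widom's factorization of the two-point Fredholm determinant. In~\cite{BBF23} the levels are of order $\ln u$, where the resolvents in this factorization can be replaced by the identity. This is not possible at the levels that matter, so we keep the resolvents. We show that a single trace dominates for all $s_1,s_2\geq-2u$, and we compute this trace exactly.

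In Section~\ref{SectExpansion} we expand the integral by Laplace's method; see Theorem~\ref{ThmExpansion}. The eigenfunctions that appear in it also solve a differential equation in the spectral parameter, which gives their asymptotics together with their normalization. The constant $\zeta'(-1)$ enters through the lower tail of the GOE Tracy-Widom distribution, found by Baik, Buckingham and DiFranco~\cite{BBD08} and recalled in Appendix~\ref{AppTails}.

We close with some related work and the sources of our tools. Lemma~\ref{LemDress} is the classical Gelfand-Levitan-Marchenko construction~\cite{Mar86}, applied to Fredholm determinants by Dyson~\cite{Dys76}. The systems \eqref{eqLaxX} and \eqref{eqLaxK} are a form of the Flaschka-Newell Lax pair~\cite{FN80} for Painlev\'e~II. Its relation to the resolvent of the kernel $\Ai(x+y)$ was used by Baik, Liechty and Schehr~\cite{BLS12}. We include the short proofs of these facts. The closest precedent for Section~\ref{SectExpansion} is the work of Bothner and Liechty~\cite{BL13} on the maximizer $\mathcal T$ of $\A_2(t)-t^2$. By a Laplace analysis involving the same Lax pair they found
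\[
\Pb(|\mathcal T|>t)\sim C\,t^{-145/32}e^{-\frac43t^3+\frac83t^{3/2}-4t^{3/4}}.
\]
Corollary~\ref{CorCoal} then gives $p(x)\sim C'x^6\,\Pb(|\mathcal T|>x/2)^2$. This makes precise the picture in~\cite{BBF23,GQX26} that the two geodesics meet halfway and that their costs multiply. For the KPZ equation at a fixed time with flat initial data, exact covariance asymptotics were obtained by Chen and Jim\'enez~\cite{CJ26}.

\section{An integral formula}\label{SectFormula}
In this section we reduce the covariance to an explicit integral. We write $x_-=\max\{-x,0\}$. The letter $C$ denotes constants that may change from line to line, and a prime denotes the derivative in the space variable. A function \emph{decays rapidly} if it and all its derivatives are $\Or(e^{-ax})$ as $x\to+\infty$, for every $a$. Let
\begin{equation}
f(x)=\Pb(\A_1(0)\leq x),\qquad\Phi(x)=\int_{-\infty}^xf(s)\,ds,\qquad V=-2(\ln f)''.
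\end{equation}
The potential $V$ decays rapidly, and $V(-r)\sim4r$ as $r\to\infty$; see Appendix~\ref{AppTails}. Set $e_\lambda(x)=e^{-\lambda x}$ and $S_k(x)=\sin(kx+k^3/6)$. Let $\psi_\lambda$ and $\chi_k$ be the solutions of
\begin{equation}\label{eqSchr}
\psi_\lambda''=(V+\lambda^2)\psi_\lambda,\qquad\chi_k''=(V-k^2)\chi_k
\end{equation}
for which $\psi_\lambda-e_\lambda$ and $\chi_k-S_k$ decay rapidly. They are constructed in Lemma~\ref{LemDress}. They are unique because the coefficients in \eqref{eqSchr} are bounded near $+\infty$, so that a rapidly decaying solution vanishes by Gronwall's inequality.

On $\{(k,\lambda):k\in\R,\ \lambda=2u+\I\sigma,\ \sigma\in\R\}$ consider the complex measure
\begin{equation}\label{eqNu}
d\nu_u=\frac{1}{2\pi^2\I}e^{\lambda^3/3-u(\lambda^2+k^2)}dk\,d\lambda=\frac{e^{-\frac43u^3}}{2\pi^2}e^{-u(k^2+\sigma^2)-\I\sigma^3/3}dk\,d\sigma,
\end{equation}
and define
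\begin{equation}\label{eqM}
M(k,\lambda)=\int_\R\Phi(x)\chi_k(x)\psi_\lambda(x)\,dx,\qquad\II(u)=\int M(k,\lambda)^2\,d\nu_u.
\end{equation}

\begin{thm}\label{ThmFormula}
The integrals in \eqref{eqM} converge absolutely, and for $u\geq1$
\begin{equation}
\big|\Cov(\A_1(0),\A_1(u))-\II(u)\big|\leq Ce^{-\frac83u^3+16u^2}.
\end{equation}
\end{thm}

The idea is that one off-diagonal block of the two-point kernel has trace norm at most $e^{-\frac43u^3-2u(s_1+s_2)}$. This is still very small at $s_1=s_2=-2u$, while lower levels are too unlikely to contribute. Hence only the term linear in this block matters.

\subsection{Fredholm determinant setting}
Let $B$ be the operator on $L^2(\R)$ with kernel $\Ai(x+y)$. It is a reflection composed with a Fourier multiplier of modulus one, so $\|B\|=1$. Its compression $K_s$ to $L^2(s,\infty)$ is self-adjoint and trace class. By~\cite{Sas05,FS05},
\[
f(s)=\det(1-K_s)=F_{\rm GOE}(2s)>0.
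\]
So the eigenvalues of $K_s$ lie in $[-1,1)$, and $R_s=(1-K_s)^{-1}$ exists.

By~\cite{Sas05,BFPS07}, the joint probability in \eqref{eqD} is the Fredholm determinant $\det(1-K)$ on $L^2(s_1,\infty)\oplus L^2(s_2,\infty)$ of the block kernel with $K_{11}=K_{s_1}$, $K_{22}=K_{s_2}$ and
\begin{equation}
\begin{aligned}
K_{12}(x,y)&=\Ai(x+y+u^2)e^{u(x+y)+\frac23u^3}-\frac{e^{-(x-y)^2/4u}}{\sqrt{4\pi u}},\\
K_{21}(x,y)&=\Ai(x+y+u^2)e^{-u(x+y)-\frac23u^3}.
\end{aligned}
\end{equation}
The contour integral for $\Ai$ and the identity $2S_k(x)S_k(y)=\cos(k(x-y))-\cos(k(x+y)+k^3/3)$ give
\begin{equation}\label{eqRepr}
\begin{aligned}
K_{12}(x,y)&=-\frac1\pi\int_\R e^{-uk^2}S_k(x)S_k(y)\,dk,\\
K_{21}(x,y)&=\frac1{2\pi\I}\int_{2u+\I\R}e^{\lambda^3/3-u\lambda^2}e_\lambda(x)e_\lambda(y)\,d\lambda.
\end{aligned}
\end{equation}
The operator $K_{12}$ is a compression of $e^{u\partial_x^2}(B-1)$. The second formula writes $K_{21}$ as an integral of rank one operators, each $e_\lambda\otimes e_\lambda$ having trace norm $e^{-2u(s_1+s_2)}/(4u)$. Therefore, for $u\geq1$ and all real $s_1,s_2$,
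\begin{equation}\label{eqNorms}
\|K_{12}\|\leq2,\qquad\|K_{21}\|_1\leq e^{-\frac43u^3-2u(s_1+s_2)}.
\end{equation}

We use the factorization of~\cite{Wid04} and~\cite[Section~3]{BBF23}:
\begin{equation}\label{eqFact}
\det(1-K)=f(s_1)f(s_2)\det(1-T),\qquad T=R_{s_1}K_{12}R_{s_2}K_{21}.
\end{equation}
To justify it, let $m$ be multiplication by $e^{-x}$ on $L^2(s_1,\infty)$, and conjugate the kernel by $m\oplus1$. The Fredholm series is unchanged. The new blocks $\hat K_{ij}$ have smooth kernels that decay exponentially with all their derivatives, so they are trace class. Schur's formula gives
\[
\det(1-K)=f(s_1)f(s_2)\det\big(1-R_{s_2}\hat K_{21}(1-\hat K_{11})^{-1}\hat K_{12}\big).
\]
Since $\hat K_{12}=mK_{12}$, $(1-\hat K_{11})^{-1}m=mR_{s_1}$ and $\hat K_{21}m=K_{21}$, formula \eqref{eqFact} follows by cyclicity.

\subsection{Bounding the higher order terms}
The resolvents are large at negative levels, but the factors $f(s_i)$ compensate for this.

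\begin{prop}\label{PropHigher}
For $u\geq1$ and $s_1,s_2\geq-2u$,
\begin{equation}
\big|D(u;s_1,s_2)+f(s_1)f(s_2)\Tr T\big|\leq Ce^{-\frac83u^3-4u(s_1+s_2)}.
\end{equation}
\end{prop}
\begin{proof}
We use $\det(1-T)=\sum_{n\geq0}(-1)^n\Tr(\wedge^nT)$, the multiplicativity of $\wedge^n$, and the bound $\|\wedge^nK_{21}\|_1\leq\|K_{21}\|_1^n/n!$; see~\cite{Sim05}. Let $\mu_j\in[-1,1)$ be the eigenvalues of $K_s$ in an orthonormal eigenbasis. Then
\[
f(s)\|\wedge^nR_s\|=\sup_{|J|=n}\prod_{j\notin J}(1-\mu_j)\leq\sup_{|J|=n}e^{-\sum_{j\notin J}\mu_j}\leq e^{n-\Tr K_s}\leq Ce^n,
\]
because $\Tr K_s=\frac12\int_{2s}^\infty\Ai$ is bounded on $\R$. By \eqref{eqFact} and \eqref{eqNorms}, the quantity to be estimated is at most $C\sum_{n\geq2}(2e^2\|K_{21}\|_1)^n/n!$. In the given range $\|K_{21}\|_1\leq e^{-\frac43u^3+8u^2}\leq C$, so the sum is at most $C\|K_{21}\|_1^2$.
\end{proof}

\subsection{The leading term}
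We now compute $\Tr T$. For $y\geq x$ let $L(x,y)=(R_x\Ai(x+\cdot))(y)$. It is the unique square integrable solution of
\begin{equation}\label{eqMar}
L(x,y)=\Ai(x+y)+\int_x^\infty L(x,z)\Ai(z+y)\,dz.
\end{equation}
After a shift to $L^2(0,\infty)$ the operator $K_x$ depends smoothly on $x$. Hence $L$ is smooth, and for $x$ bounded below $L$ and its derivatives are $\Or(e^{-a(x+y)})$ for every $a$. For a smooth $g$ whose derivatives grow at most exponentially, define
\[
\W g(x)=g(x)+\int_x^\infty L(x,y)g(y)\,dy.
\]
Then $\W g-g$ decays rapidly.

\begin{lem}\label{LemDress}
We have $\psi_\lambda=\W e_\lambda$ and $\chi_k=\W S_k$. In particular these are entire in $\lambda$ and $k$. For $k\in\R$ and $\Re\lambda>0$,
\begin{equation}\label{eqG}
G_s(k,\lambda):=\int_s^\infty S_k(y)(R_se_\lambda)(y)\,dy=\int_s^\infty\chi_k(x)\psi_\lambda(x)\,dx.
\end{equation}
\end{lem}
\begin{proof}
The logarithmic derivative of a Fredholm determinant with respect to the left endpoint is the diagonal value of the resolvent kernel there. Thus $(\ln f)'(x)=L(x,x)$ and $V(x)=-2\frac{d}{dx}L(x,x)$.

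Apply $\partial_x^2-\partial_y^2$ to \eqref{eqMar} and integrate by parts twice. The function $\tilde L=(\partial_x^2-\partial_y^2)L$ satisfies
\[
\tilde L(x,y)=V(x)\Ai(x+y)+\int_x^\infty\tilde L(x,z)\Ai(z+y)\,dz,
\]
so $\tilde L=V(x)L$ by uniqueness. The same integrations by parts now give
\[
(\W g)''=\W(g'')+V(x)g(x)+\int_x^\infty\tilde L(x,y)g(y)\,dy=\W(g'')+V\,\W g.
\]
This proves the first claim.

Next, $h_s=R_se_\lambda$ solves $h_s(y)=e_\lambda(y)+\int_s^\infty\Ai(y+z)h_s(z)\,dz$. Setting $y=s$ and using the symmetry of $R_s$ gives $h_s(s)=\psi_\lambda(s)$. Differentiating the equation in $s$ gives $\partial_sh_s(y)=-\psi_\lambda(s)L(s,y)$. Hence
\[
\partial_sG_s=-\psi_\lambda(s)\Big(S_k(s)+\int_s^\infty L(s,y)S_k(y)\,dy\Big)=-\psi_\lambda(s)\chi_k(s).
\]
Since $G_s\to0$ as $s\to\infty$, \eqref{eqG} follows.
\end{proof}

\begin{prop}\label{PropTrace}
For all real $s_1,s_2$ we have $-\Tr T=\int G_{s_1}G_{s_2}\,d\nu_u$.
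\end{prop}
\begin{proof}
By \eqref{eqRepr} and the symmetry of $R_{s_1}$,
\[
\Tr T=\frac1{2\pi\I}\int_{2u+\I\R}e^{\lambda^3/3-u\lambda^2}\langle R_{s_1}e_\lambda,K_{12}R_{s_2}e_\lambda\rangle\,d\lambda,
\]
where the pairing is bilinear. The functions $R_se_\lambda=e_\lambda+K_sR_se_\lambda$ are integrable. So we may insert the formula \eqref{eqRepr} for $K_{12}$ and use Fubini's theorem.
\end{proof}

We also need rough bounds on the eigenfunctions. Let $q$ be the Hastings-McLeod solution of Painlev\'e~II and $w(x)=2q(2x)$, so that $V=w^2-w'$ by \eqref{eqIdent}. Since $\chi_0=0$, the function $\tilde\chi_k=(\chi_k'+w\chi_k)/k$ is entire in $k$. The difference $\tilde\chi_k(x)-\cos(kx+k^3/6)$ decays rapidly, and \eqref{eqSchr} becomes
\begin{equation}\label{eqLaxX}
\chi_k'=-w\chi_k+k\tilde\chi_k,\qquad\tilde\chi_k'=-k\chi_k+w\tilde\chi_k.
\end{equation}

\begin{lem}\label{LemRough}
For $x,k\in\R$ and $\Re\lambda>0$,
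\begin{equation}
|\chi_k(x)|\leq Ce^{\frac43x_-^{3/2}},\qquad|\psi_\lambda(x)|\leq\exp\big(-x\Re\lambda+C(1+x_-)^2/|\lambda|\big).
\end{equation}
\end{lem}
\begin{proof}
The function $\chi_k^2+\tilde\chi_k^2$ tends to $1$ at $+\infty$. By \eqref{eqLaxX} its logarithmic derivative is at most $2|w|$ in modulus. Hence $|\chi_k(x)|\leq\exp\int_x^\infty|w|$.

The function $m_\lambda=e^{\lambda x}\psi_\lambda$ solves $m_\lambda''-2\lambda m_\lambda'=Vm_\lambda$, and therefore
\begin{equation}\label{eqVolt}
m_\lambda(x)=1+\int_x^\infty\frac{1-e^{-2\lambda(y-x)}}{2\lambda}V(y)m_\lambda(y)\,dy.
\end{equation}
Gronwall's inequality gives $|m_\lambda(x)|\leq\exp(|\lambda|^{-1}\int_x^\infty|V|)$. Both claims now follow from \eqref{eqBounds}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFormula}}
Hoeffding's identity states that $\Cov(\A_1(0),\A_1(u))=\iint_{\R^2}D\,ds_1ds_2$. Write $D_1=-f(s_1)f(s_2)\Tr T$ and $\Omega=[-2u,\infty)^2$.

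By \eqref{eqG}, Lemma~\ref{LemRough} and \eqref{eqF}, for real $k$ and $\Re\lambda=2u$,
\begin{equation}\label{eqGbound}
f(s)\int_s^\infty|\chi_k\psi_\lambda|\,dx\leq C\exp\big(-\tfrac13s_-^3+Cs_-^2-2us\big).
\end{equation}
The integral of the right-hand side over $\R$ is at most $e^{Cu^2}$, and its integral over $(-\infty,-2u)$ is at most $e^{-\frac83u^3+Cu^2}$. The total variation of $\nu_u$ is at most $e^{-\frac43u^3}$. So all our integrals converge absolutely, $M=\int_\R f(s)G_s\,ds$, and $|M|\leq e^{Cu^2}$. Proposition~\ref{PropTrace} gives
\[
\iint_{\R^2}D_1=\II(u),\qquad\iint_{\Omega^c}|D_1|\leq e^{-4u^3+Cu^2}.
\]
By Proposition~\ref{PropHigher}, $\iint_\Omega|D-D_1|\leq Ce^{-\frac83u^3+16u^2}$.

It remains to bound $D$ outside $\Omega$. For $s_1<0$,
\[
|D|\leq\min\{f(s_1),f(s_2),1-f(s_2)\}\leq C\min\{e^{-|s_1|^3/3},e^{-|s_2|}\}.
\]
The integral of this over $s_2\in\R$ is at most $C(1+|s_1|^3)e^{-|s_1|^3/3}$. The same holds with the indices exchanged. Hence $\iint_{\Omega^c}|D|\leq Cu^3e^{-\frac83u^3}$, and the theorem follows.\qed

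\section{Asymptotic expansion}\label{SectExpansion}
In this section we expand $\II(u)$ and deduce the results of the introduction. The function $M$ does not depend on $u$. By Lemma~\ref{LemRough} it is analytic in $\Re\lambda>0$, and bounded for real $k$ on each closed vertical strip of this half-plane. The contour in \eqref{eqM} can therefore be any line $\Re\lambda=a>u$, and we may differentiate under the integral:
\begin{equation}\label{eqDeriv}
\frac{d^j}{du^j}\II(u)=(-1)^j\int(\lambda^2+k^2)^jM(k,\lambda)^2\,d\nu_u.
\end{equation}

\begin{thm}\label{ThmExpansion}
As $u\to\infty$, both $\II(u)/A(u)$ and $-\frac{d}{du}\II(u)/(4u^2A(u))$ have complete asymptotic expansions in powers of $(2u)^{-3/4}$ with rational coefficients. Both expansions begin with $1+10(2u)^{-3/4}$.
\end{thm}

The main contribution to $\II(u)$ comes from $x\approx-\sqrt{2u}$, $k=\Or(u^{-1/2})$ and $\lambda\approx2u$. So we need $\chi_k$ at small $k$ and $\psi_\lambda$ at large $\lambda$, in both cases far to the left. We use the functions
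\begin{equation}\label{eqbE}
b(x)=x+\tfrac14V(x),\qquad E(x)=\exp\Big(-\int_x^\infty w\Big),\qquad\varphi=bE.
\end{equation}
We write $g\in\Sc^a$ if, as $r\to\infty$, there is a complete expansion $g(-r)\sim r^a\sum_{j\geq0}g_jr^{-3j/2}$ which has rational coefficients and may be differentiated any number of times. Note that $\Sc^{a-3/2}\subset\Sc^a$.

\subsection{The equation in the spectral parameter}
\begin{lem}\label{LemLax}
The function $\Psi=e^{\lambda^3/6}\psi_\lambda$ satisfies
\begin{equation}\label{eqLaxL}
\lambda\partial_\lambda\Psi=(b-\tfrac12\lambda^2)\Psi'+wb\,\Psi.
\end{equation}
Moreover $\chi_0=0$, $\tilde\chi_0=E$, and
\begin{equation}\label{eqLaxK}
\partial_k\begin{pmatrix}\chi_k\\ \tilde\chi_k\end{pmatrix}
=\begin{pmatrix}-\frac12kw&b+\frac12k^2\\[2pt]-b-\frac12w'-\frac12k^2&\frac12kw\end{pmatrix}
\begin{pmatrix}\chi_k\\ \tilde\chi_k\end{pmatrix}.
\end{equation}
\end{lem}
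\begin{proof}
By \eqref{eqIdent}, $b'=1-2wb$. Differentiating twice and using $V=w^2-w'$ gives $b'''=4Vb'+2V'b$. Put $\beta=b-\frac12\lambda^2$ and $Q=V+\lambda^2$. The difference of the two sides of \eqref{eqLaxL} is
\[
Z=\lambda\partial_\lambda\Psi-\beta\Psi'-\tfrac12(1-\beta')\Psi.
\]
From $\Psi''=Q\Psi$ and $V'=4(b'-1)$ we get
\begin{equation}\label{eqZ}
Z''-QZ=\big(2\lambda^2-2b'Q-\beta V'+\tfrac12b'''\big)\Psi=0.
\end{equation}
The expression defining $Z$ vanishes if $\Psi$ and $b$ are replaced by $e^{\lambda^3/6-\lambda x}$ and $x$. So $Z$ decays rapidly, and hence $Z=0$.

Now $2\I\chi_k=\Psi|_{\lambda=-\I k}-\Psi|_{\lambda=\I k}$, so \eqref{eqLaxL} gives $k\partial_k\chi_k=(b+\frac12k^2)\chi_k'+wb\chi_k$. By \eqref{eqLaxX} this is the first row of \eqref{eqLaxK}. Applying $\partial_x+w$ to that row, and using \eqref{eqLaxX} and $b'+2wb=1$, we obtain
\[
\partial_k(k\tilde\chi_k)=(1+\tfrac12k^2w)\tilde\chi_k-k(b+\tfrac12w'+\tfrac12k^2)\chi_k.
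\]
This is the second row. Finally, $\tilde\chi_0'=w\tilde\chi_0$ and $\tilde\chi_0(+\infty)=1$, so $\tilde\chi_0=E$.
\end{proof}

\subsection{Asymptotics of the eigenfunctions}
The first lemma improves on Lemma~\ref{LemRough} in an essential way: $\chi_k$ is in fact exponentially small at $-\infty$.

\begin{lem}\label{LemChi}
(a) For real $k$ and $x$,
\[
|\chi_k(x)|\leq E(x)\exp\big(\tfrac14k^2|w(x)|+\tfrac14|kw'(x)|\big).
\]
(b) There are $y_j\in\Sc^0$, with $y_1(-r)=\frac12+\Or(r^{-3/2})$, such that for every $J$, uniformly for $r\geq1$ and real $k$ with $v:=k^2r^{1/2}\leq1$,
\[
\chi_k(-r)=k\varphi(-r)\Big(1+\sum_{j=1}^{J-1}y_j(-r)v^j+\Or(v^J)\Big).
\]
\end{lem}
\begin{proof}
The symmetric part of the matrix in \eqref{eqLaxK} has norm at most $\frac12|kw|+\frac14|w'|$. This bounds the logarithmic derivative in $k$ of $(\chi_k^2+\tilde\chi_k^2)^{1/2}$, whose value at $k=0$ is $E$. This proves (a).

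For (b), take $x=-r$ and write $k=r^{-1/4}\xi$, $\chi_k=r^{-3/4}E\,Y(\xi)$ and $\tilde\chi_k=E\,\tilde Y(\xi)$. Then $Y(0)=0$, $\tilde Y(0)=1$, and \eqref{eqLaxK} reads
\[
\partial_\xi Y=-a_1\xi Y+(a_2+\tfrac12\xi^2)\tilde Y,\qquad
\partial_\xi\tilde Y=-r^{-3/2}(a_3+\tfrac12\xi^2)Y+a_1\xi\tilde Y,
\]
where $a_1=w/(2\sqrt r)$, $a_2=\sqrt r\,b$ and $a_3=\sqrt r(b+\frac12w')$. By \eqref{eqWVb} these coefficients are in $\Sc^0$, with $a_1\to1$ and $a_2\to\frac14$. Also $a_2>0$; see Appendix~\ref{AppTails}.

The solution $Y$ is odd and entire, and it is bounded on $|\xi|\leq2$ uniformly in $r\geq1$. Its Taylor coefficients are polynomials in $a_1,a_2,a_3,r^{-3/2}$ with rational coefficients, and the first one is $a_2$. Since $\chi_k/(k\varphi)=Y/(a_2\xi)$ and $v=\xi^2$, the expansion follows from Cauchy's estimates. At $r=\infty$ the solution is $\tilde Y=e^{\xi^2/2}$, $Y=\frac14\xi e^{\xi^2/2}$, which gives the value of $y_1$.
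\end{proof}

\begin{lem}\label{LemPsi}
There are rapidly decaying functions $\theta_n\in\Sc^{(n+3)/2}$, with $\theta_1=f'/f$ and $\theta_2=-V/4$, such that for every $J\geq1$
\[
e^{\lambda x}\psi_\lambda(x)=\exp\Big(\sum_{n=1}^J\theta_n(x)\lambda^{-n}\Big)+\Or(|\lambda|^{-3J/4}),
\]
uniformly for $\Re\lambda\geq1$ and $x\geq-2|\lambda|^{1/2}$.
\end{lem}
\begin{proof}
Define $\theta_n$ by $\theta_n(+\infty)=0$ and
\[
\theta_1'=-\tfrac12V,\qquad\theta_{n+1}'=\tfrac12\Big(\theta_n''+\sum_{i+j=n}\theta_i'\theta_j'\Big).
\]
Then the formal series $\theta=\sum_{n\geq1}\theta_n\lambda^{-n}$ solves $\theta''+(\theta')^2-2\lambda\theta'=V$. By induction, $\theta_n$ decays rapidly and $\theta_n'\in\Sc^{(n+1)/2}$.

We must check that integrating $\theta_n'$ produces no constants or logarithms outside $\Sc^{(n+3)/2}$. The computation \eqref{eqZ} is algebraic, so it applies to the formal solution $\Psi=e^{\lambda^3/6-\lambda x+\theta}$. In that case $Z=h\Psi$ with
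\[
h=\lambda(b-x)+\lambda\partial_\lambda\theta-(b-\tfrac12\lambda^2)\theta'-wb,
\]
and \eqref{eqZ} becomes $h''+2(\theta'-\lambda)h'=0$. If $h\neq0$, the coefficient of its highest power of $\lambda$ is thus constant in $x$. But all coefficients of $h$ vanish at $+\infty$, so $h=0$. The coefficient of $\lambda^{-n}$ gives
\[
n\theta_n=\tfrac12\theta_{n+2}'-b\,\theta_n'\in\Sc^{(n+3)/2}.
\]

Let $\tilde\theta=\sum_{n\leq J}\theta_n\lambda^{-n}$ and $\tilde m=e^{\tilde\theta}$. Then $\tilde m''-2\lambda\tilde m'=(V+\rho)\tilde m$, where $\rho=\sum_{n=J}^{2J}\rho_n\lambda^{-n}$ with rapidly decaying $\rho_n\in\Sc^{(n+2)/2}$. In the stated range,
\[
|\tilde m(x)|\leq C,\qquad\int_x^\infty|V|\leq C|\lambda|,\qquad\int_x^\infty|\rho|\leq C|\lambda|^{1-3J/4}.
\]
The function $\tilde m$ satisfies \eqref{eqVolt} with $V+\rho$ in place of $V$. Subtracting the two equations,
\[
|m_\lambda(x)-\tilde m(x)|\leq C|\lambda|^{-3J/4}+|\lambda|^{-1}\int_x^\infty|V|\,|m_\lambda-\tilde m|\,dy,
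\]
and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmExpansion}}
Set $\Lambda=2u$ and $N=\Lambda^{3/4}$. We change variables to $(z,\kappa,\eta)\in\R^3$ by
\begin{equation}
x=-r,\quad r=\Lambda^{1/2}t,\quad t=1+\frac zN,\qquad k=\frac{\kappa}{\Lambda^{1/2}},\qquad\lambda=\Lambda\Big(1+\frac{\I\eta}{N^2}\Big).
\end{equation}
Then $|dx|=\Lambda^{-1/4}dz$ and
\begin{equation}\label{eqNuScaled}
d\nu_u=\frac{e^{-\frac43u^3}}{2\pi^2\Lambda}\,e^{-(\kappa^2+\eta^2)/2-\I\eta^3/(3N^2)}\,d\kappa\,d\eta.
\end{equation}
With $\tau_1$ as in \eqref{eqF}, define
\begin{equation}
\mathcal Z=\tau_12^{-41/16}\Lambda^{-65/32}e^{\frac23N^2-2N+1},\qquad H(z,\kappa,\eta)=\frac{\Phi(x)\chi_k(x)\psi_\lambda(x)}{\Lambda^{1/4}\mathcal Z},
\end{equation}
so that $M=\mathcal Z\int_\R H\,dz$. We first bound $H$ everywhere and then expand it near the origin.

\begin{lem}\label{LemGlobal}
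For large $u$ and all real $\kappa,\eta$,
\[
|H|\leq CN^3e^{\kappa^2/8-z^2/2}\quad\text{for }z\geq-N,\qquad\int_{-\infty}^{-N}|H|\,dz\leq Ce^{-N^2/2}.
\]
\end{lem}
\begin{proof}
The range $z<-N$ is $x>0$. There $\Phi(x)\leq C(1+x)$ and $|\chi_k\psi_\lambda|\leq Ce^{-\Lambda x}$, so the integral is at most $C/\mathcal Z$.

For $r\geq0$ we have $\Phi(-r)\leq Ce^{-r^3/3-\frac23r^{3/2}}$ and $E(-r)\leq Ce^{-\frac43r^{3/2}}$ by Appendix~\ref{AppTails}. Lemma~\ref{LemRough} gives $|\psi_\lambda(-r)|\leq Ce^{\Lambda r+Ct^2}$. Moreover
\begin{equation}\label{eqPhase}
\Lambda r-\tfrac13r^3=\tfrac23N^2-z^2-\frac{z^3}{3N},\qquad r^{3/2}=Nt^{3/2}\geq N+\tfrac32z.
\end{equation}

Let $|z|\leq N$. By \eqref{eqBounds}, the exponent in Lemma~\ref{LemChi}(a) is at most $C\kappa^2/N+C|\kappa|\Lambda^{-1/2}\leq\kappa^2/8+1$. Hence
\[
|\Phi\chi_k\psi_\lambda|\leq C\exp\big(\tfrac23N^2-2N-\tfrac23z^2-3z+\tfrac18\kappa^2\big).
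\]

Let $z>N$. Using Lemma~\ref{LemRough} for $\chi_k$, together with $t\leq2z/N$, we get
\[
|\Phi\chi_k\psi_\lambda|\leq C\exp\big(\tfrac23N^2-z^2+Nt^{3/2}+Ct^2\big)\leq C\exp\big(\tfrac23N^2-2N-\tfrac12z^2\big).
\]
In both cases the claim follows, since $\Lambda^{57/32}\leq N^3$.
\end{proof}

\begin{lem}\label{LemLocal}
There are polynomials $P_j$ in $z,\kappa^2,\I\eta$ with rational coefficients such that for every $n$, uniformly for $|z|,|\kappa|,|\eta|\leq\ln N$,
\begin{equation}\label{eqLocal}
H=\kappa\,e^{-z^2-3z+\I\eta}\Big(1+\sum_{j=1}^nP_jN^{-j}+\Or(N^{-n-1/2})\Big).
\end{equation}
The first of them is $P_1=-\frac13z^3-\frac34z^2-\frac9{16}z-\frac5{32}+\I\eta z+\frac12\kappa^2$.
\end{lem}
\begin{proof}
We write $\Phi\chi_k\psi_\lambda$ as $k=\kappa\Lambda^{-1/2}$ times four factors. Below, dots stand for terms of order $N^{-2}$ and higher.

(i) By \eqref{eqPhase}, the logarithm of $e^{\lambda r-r^3/3-2r^{3/2}}$ is
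\begin{align*}
&\tfrac23N^2-z^2-\frac{z^3}{3N}-2Nt^{3/2}+\I\eta t\\
&\qquad=\tfrac23N^2-2N-z^2-3z+\I\eta+\frac{-\frac13z^3-\frac34z^2+\I\eta z}{N}+\cdots.
\end{align*}

(ii) By \eqref{eqPhiPhi} and $r^{-3/2}=N^{-1}t^{-3/2}$,
\[
\Phi\varphi\,e^{r^3/3+2r^{3/2}}=\tau_12^{-41/16}\Lambda^{-41/32}\Big(1-\frac{\frac{41}{16}z+\frac{37}{32}}{N}+\cdots\Big).
\]

(iii) By Lemma~\ref{LemChi}(b) with $v=\kappa^2t^{1/2}/N$,
\[
\frac{\chi_k}{k\varphi}=1+\frac{\kappa^2}{2N}+\cdots.
\]

(iv) In Lemma~\ref{LemPsi}, the terms in the expansion of $\theta_l(-r)\lambda^{-l}$ are rational multiples of
\[
r^{(l+3-3j)/2}\lambda^{-l}=N^{1-l-j}\,t^{(l+3-3j)/2}(1+\I\eta N^{-2})^{-l},\qquad l\geq1,\ j\geq0.
\]
Since $\theta_1(-r)=r^2+r^{1/2}+\Or(r^{-1})$ by \eqref{eqLogDer}, and $\theta_2(-r)=\Or(r)$,
\[
e^{\lambda x}\psi_\lambda=\exp\Big(1+\frac{2z+1}{N}+\cdots\Big).
\]

In each case, take enough terms of the quoted expansion and apply Taylor's formula in $1/N$. The coefficients are polynomials of the stated form, and the remainder after order $n$ is $\Or(N^{-n-1}(\ln N)^C)$ with $C$ depending on $n$. Multiplying the factors gives \eqref{eqLocal}. Adding the four terms of order $1/N$ gives $P_1$.
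\end{proof}

We can now complete the proof. By Lemma~\ref{LemGlobal} and \eqref{eqNuScaled}, restricting all variables in $\mathcal Z^{-2}\Lambda e^{\frac43u^3}\II(u)$ to $[-\ln N,\ln N]$ causes an error $\Or(N^6e^{-(\ln N)^2/4})$. This is smaller than any power of $N$. In the restricted integral we insert \eqref{eqLocal} and expand $e^{-\I\eta^3/(3N^2)}$. We then extend the resulting Gaussian integrals back to $\R$, again with an error smaller than any power of $N$.

The weight $e^{-z^2-3z}$ has mass $\sqrt\pi e^{9/4}$. Its normalized moments are rational, and the first three are $-\frac32$, $\frac{11}4$ and $-\frac{45}8$. The average of $P_1$ over $z$ is therefore $\frac12(1-3\I\eta+\kappa^2)$, and
\[
\II(u)=\frac{e^{9/2}\mathcal Z^2e^{-\frac43u^3}}{2\pi\Lambda}\iint\kappa^2e^{2\I\eta-(\kappa^2+\eta^2)/2}\Big(1+\frac{1-3\I\eta+\kappa^2}{N}+\cdots\Big)d\kappa\,d\eta.
\]
The weight $\kappa^2e^{2\I\eta-(\kappa^2+\eta^2)/2}$ has mass $2\pi e^{-2}$. Under it, the normalized moments of $\I\eta$ and $\kappa^2$ are integers, and their means are $-2$ and $3$. Thus
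\[
\II(u)=e^{5/2}\mathcal Z^2\Lambda^{-1}e^{-\frac43u^3}\Big(1+\frac{10}N+\cdots\Big),
\]
where the bracket has a complete expansion in $1/N$ with rational coefficients. Since $\tau_1^2=2^{-11/24}e^{\zeta'(-1)}$ and $\frac{11}{24}+\frac{41}8=\frac{67}{12}$, the prefactor equals $A(u)$.

By \eqref{eqDeriv}, the integral for $-\frac{d}{du}\II(u)$ has the additional factor
\[
\lambda^2+k^2=4u^2\big((1+\I\eta N^{-2})^2+\kappa^2N^{-4}\big).
\]
The same argument applies to it, and the coefficient of $1/N$ is unchanged.\qed

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Combine Theorems~\ref{ThmFormula} and~\ref{ThmExpansion}. The error in the former is $o(u^{-n}A(u))$ for every $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCoal}]
Write $\mathcal C(u)=\Cov(\A_1(0),\A_1(u))$ and $\varepsilon=e^{-\frac23u^3}$. By \eqref{eqGQX} and the monotonicity of $p$,
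\[
\frac{\mathcal C(u)-\mathcal C(u+\varepsilon)}{\varepsilon}\leq p(2^{2/3}u)\leq\frac{\mathcal C(u-\varepsilon)-\mathcal C(u)}{\varepsilon}.
\]
By Theorem~\ref{ThmFormula}, replacing $\mathcal C$ by $\II$ changes these quotients by $\Or(e^{-2u^3+16u^2})$. By \eqref{eqDeriv} and the bound $|M|\leq e^{Cu^2}$, the second derivative of $\II$ is at most $e^{-\frac43u^3+Cu^2}$ in modulus on $[u-\varepsilon,u+\varepsilon]$. Hence
\[
p(2^{2/3}u)=-\tfrac{d}{du}\II(u)+\Or(e^{-2u^3+Cu^2}).
\]
Now apply Theorem~\ref{ThmExpansion} with $2u=2^{1/3}x$.
\end{proof}

Finally we prove the statement on fixed levels quoted in the introduction. It is the Airy$_1$ counterpart of the two-point expansion in~\cite{Wid04}. As $\varphi(s)\sim s$ at $+\infty$, it agrees with the trace computed in~\cite[Section~3.1]{BBF23}.

\begin{prop}\label{PropFixed}
Uniformly for $s_1,s_2$ in a compact set, as $u\to\infty$,
\[
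D(u;s_1,s_2)=\frac{f(s_1)\varphi(s_1)\,f(s_2)\varphi(s_2)}{16\pi u^4}\,e^{-\frac43u^3-2u(s_1+s_2)}\big(1+\Or(u^{-1})\big).
\]
\end{prop}
\begin{proof}
By \eqref{eqLaxK}, $\partial_k\chi_k|_{k=0}=\varphi$, which is positive. Apply $\W$ to the estimate $S_k(x)=kx+\Or(|k|^3(1+|x|)^3)$. For $x$ bounded below this gives $\chi_k(x)=k\varphi(x)+\Or(|k|^3(1+|x|)^3)$. Also $\psi_\lambda(x)=e^{-\lambda x}(1+\Or(u^{-1}))$ by \eqref{eqVolt}. So for $\lambda=2u+\I\sigma$, \eqref{eqG} yields
\[
G_s(k,\lambda)=\frac{ke^{-\lambda s}}{2u}\Big(\varphi(s)+\Or\Big(k^2+\frac{1+|\sigma|}u\Big)\Big).
\]
Insert this into Proposition~\ref{PropTrace} and use
\[
\iint k^2e^{-u(k^2+\sigma^2)-\I\sigma^3/3-\I\sigma(s_1+s_2)}dk\,d\sigma=\frac{\pi}{2u^2}(1+\Or(u^{-1})).
\]
The error in Proposition~\ref{PropHigher} is negligible.
\end{proof}

\appendix
\section{Some tail expansions}\label{AppTails}
This appendix lists the facts on Painlev\'e~II and on $F_{\rm GOE}$ that were used above.

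The Hastings-McLeod solution~\cite{HM80} is the solution of $q''=tq+2q^3$ with $q(t)\sim\Ai(t)$ as $t\to+\infty$. It is real and smooth on $\R$ and decays rapidly. By~\cite{TW96},
\[
\ln F_{\rm GOE}(t)=-\frac12\int_t^\infty q(y)\,dy-\frac12\int_t^\infty(y-t)q(y)^2\,dy.
\]
With $f(x)=F_{\rm GOE}(2x)$, $w(x)=2q(2x)$ and $b$ as in \eqref{eqbE}, direct differentiation gives
\begin{equation}\label{eqIdent}
w''=8xw+2w^3,\qquad V=w^2-w',\qquad b'=1-2wb.
\end{equation}
In particular $1-f$ and $V$ decay rapidly.

As $t\to-\infty$ there is a complete expansion
\[
q(t)\sim\sqrt{-t/2}\,\big(1+\tfrac18t^{-3}-\tfrac{73}{128}t^{-6}+\cdots\big)
\]
in powers of $t^{-3}$; see~\cite[Theorem~1.28]{DZ95} and~\cite[Section~1]{BBD08}. The differential equation shows that its coefficients are rational and that it can be differentiated any number of times. Thus $w\in\Sc^{1/2}$, $V\in\Sc^1$ and $b\in\Sc^{-1/2}$, with
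\begin{equation}\label{eqWVb}
\begin{gathered}
w(-r)=2r^{1/2}-\tfrac1{32}r^{-5/2}+\cdots,\qquad V(-r)=4r+r^{-1/2}-\tfrac18r^{-2}+\cdots,\\
b(-r)=\tfrac14r^{-1/2}\big(1-\tfrac18r^{-3/2}+\cdots\big).
\end{gathered}
\end{equation}
Consequently, for all real $x$,
\begin{equation}\label{eqBounds}
\begin{gathered}
|w(x)|\leq C(1+x_-)^{1/2},\qquad|w'(x)|\leq C,\\
\int_x^\infty|w|\leq\tfrac43x_-^{3/2}+C,\qquad\int_x^\infty|V|\leq C(1+x_-)^2.
\end{gathered}
\end{equation}

The constants of integration were determined in~\cite[Theorem~1.1 and Corollary~1.3]{BBD08}. With $\tau_1=2^{-11/48}e^{\zeta'(-1)/2}$, their result reads in our variables
\begin{equation}\label{eqF}
\begin{aligned}
f(-r)&=\tau_1(2r)^{-1/16}e^{-\frac13r^3-\frac23r^{3/2}}\big(1-\tfrac1{96}r^{-3/2}+\cdots\big),\\
E(-r)&=2^{-1/2}e^{-\frac43r^{3/2}}\big(1-\tfrac1{48}r^{-3/2}+\cdots\big).
\end{aligned}
\end{equation}
Integrating \eqref{eqWVb} shows that both brackets belong to $\Sc^0$, and that $f'/f\in\Sc^2$ with
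\begin{equation}\label{eqLogDer}
(f'/f)(-r)=r^2+r^{1/2}+\tfrac1{16}r^{-1}+\cdots.
\end{equation}
By \eqref{eqIdent}, $(bE^2)'=E^2$. Since $bE^2\to0$ at $-\infty$, the functions $b$ and $\varphi=bE$ are positive.

Finally, write $f=f'/(f'/f)$ in the definition of $\Phi$ and integrate by parts repeatedly. Each step gains a factor $r^{-3}$, so $\Phi/f\in\Sc^{-2}$ and
\[
\Phi(-r)=f(-r)\,r^{-2}\big(1-r^{-3/2}+\cdots\big).
\]
As $\frac1{96}+1+\frac18+\frac1{48}=\frac{37}{32}$, we conclude that
\begin{equation}\label{eqPhiPhi}
\Phi(-r)\varphi(-r)=\tau_1(2r)^{-41/16}e^{-\frac13r^3-2r^{3/2}}\big(1-\tfrac{37}{32}r^{-3/2}+\cdots\big),
\end{equation}
where the bracket is in $\Sc^0$.

\end{document}
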